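# An exact equation of state for one-dimensional non-relativistic matter via a stochastic Fredholm determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex Langevin calculations have given equations of state and low-order virial coefficients for one-dimensional fermions with contact interactions, but on finite lattices and without error bounds. We solve the finite-temperature problem with proven errors, directly in the continuum and in infinite volume, for either sign of the coupling and any polarization and mass ratio. The pressure is fixed by the smallest zero of an explicit entire function, and that function has an unbiased estimator of finite variance. The pressure and its derivatives can then be computed to accuracy $\varepsilon$ in $\varepsilon^{-2}\,\mathrm{polylog}(1/\varepsilon)$ operations. Virial coefficients of every order follow from the same samples, at a cost subexponential in the order.

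## 1. Introduction

Stochastic calculations for interacting fermions usually start from an auxiliary-field path integral. With repulsion, polarization or unequal masses, its weight is in general not positive, and reweighting costs a factor exponential in the spacetime volume. Drut [1] reported that complex Langevin (CL) dynamics can handle these situations for one-dimensional (1D) fermions with a contact interaction. That work presented density equations of state, ground-state energies at finite mass imbalance, and virial coefficients up to fifth order (see also [2, 3]). The evidence for correctness was agreement with other methods, and strong repulsion was left as an open problem.

Later work has extended these calculations. Particle projection reached the sixth virial coefficient [4], and semiclassical methods reached the seventh at low order in the time step and the fifth by extrapolation [5]. World-line simulations avoid the sign problem in 1D and disagree with CL for repulsive, strongly mass-imbalanced systems [6]. A recent diagrammatic calculation works in the continuum but depends strongly on the truncation order at strong attraction [7]. The Bethe ansatz gives exact thermodynamics [8], but it requires equal masses. Algorithms with proven errors exist for lattice chains [9]. They are subpolynomial in $1/\varepsilon$ on a fixed lattice, but their constants grow with the hopping energy and so diverge in the continuum limit. To our knowledge, no exact formula for the pressure, and no algorithm with proven polynomial cost, has been available for the continuum gas with unequal masses.

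In this contribution we supply both, at every positive temperature and finite coupling. We show that:

1. The pressure is given exactly by a simple zero of a Fredholm determinant (Theorem 1).
2. That determinant has an unbiased estimator of finite variance (Theorem 2).
3. The equation of state can be computed at the ideal Monte Carlo rate, up to logarithms, with all systematic errors included (Theorem 3).
4. The $n$th virial coefficient can be computed at a cost subexponential in $n$ (Theorem 4).

Several ingredients are known. The Brownian-loop representation is due to Ginibre [10], and the description of 1D fermions by non-crossing paths is classical [11], as is the absence of phase transitions in broad classes of 1D quantum gases [12]. Zeros of transfer-operator determinants are a standard tool in dynamical systems [13]. We also borrow random truncation of series [14], adaptive refinement of Brownian paths [15], and the use of exact two-body propagators [16]. The new elements are a block decomposition that makes the transfer operator exactly Hilbert–Schmidt, a variance bound for its determinant, and a sampler for all contact times at polylogarithmic cost.

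## 2. Outline of the method

We consider two species of fermions in the interval $(0,L)$ with hard walls, and

$$
H=-\sum_{i=1}^{N_\uparrow}\frac{\partial_{x_i}^2}{2m_\uparrow}-\sum_{j=1}^{N_\downarrow}\frac{\partial_{y_j}^2}{2m_\downarrow}+g\sum_{i,j}\delta(x_i-y_j).
$$

Rescaling lengths sets $\hbar=\beta=1$, and $g>0$ is repulsive. The partition function and pressure are

$$
Z_L=\sum_{N_\uparrow,N_\downarrow}z_\uparrow^{N_\uparrow}z_\downarrow^{N_\downarrow}\,\mathrm{Tr}\,e^{-H},\qquad P=\lim_{L\to\infty}\frac{\ln Z_L}{L}.
$$

The densities are $z_s\,\partial P/\partial z_s$, and the contact is proportional to $g^2\,\partial P/\partial g$. Below, $c$ and $C$ are positive constants that may depend on the masses and on the parameter range considered.

**Loops.** A loop of species $s$ is a continuous path $\omega:[0,1]\to\mathbb R$ with $\omega(0)=\omega(1)$. To draw one in the cell $[j,j+1)$, take a uniform point of $[0,1)$ and add a Brownian bridge with variance rate $1/m_s$. Then shift the path by the integer that puts its minimum in that cell. Call the resulting law $Q_{s,j}$. With $\rho_s=(m_s/2\pi)^{1/2}$, the free loop measure is

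$$
\mu=\sum_s\rho_sz_s\sum_{j\in\mathbb Z}Q_{s,j}.
$$

For a finite set $\eta$ of loops, let $\chi(\eta)=1$ if no two loops of the same species ever meet, and $\chi(\eta)=0$ otherwise. Let $I(\eta)$ be the sum, over pairs of opposite species, of the contact (local) times $\int_0^1\delta(\omega(\tau)-\omega'(\tau))\,d\tau$.

An antisymmetric wave function is determined by its restriction to ordered coordinates, and it vanishes on the boundary of that region. The Feynman–Kac formula in this region, in its form for $\delta$ potentials [17], gives

$$
Z_L=\sum_{N\ge0}\frac1{N!}\int\mu^{\otimes N}(d\eta)\,\mathbf 1\{\eta\subset(0,L)\}\,\chi(\eta)\,e^{-gI(\eta)}. \tag{1}
$$

**Blocks.** Loops can be arbitrarily wide, so (1) has infinite range with respect to any fixed partition of the line. We therefore let the configuration choose the partition.

A *block* $\alpha=(\ell,\eta)$ consists of an integer length $\ell\ge1$ and a finite set of loops with minima in $[0,\ell)$. Let $\nu(\alpha)$ be the least integer $\nu\ge1$ such that all loops of $\alpha$ stay to the left of $\ell+\nu$.

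Given a configuration on the half-line, we start with a block of length 1 and give each later block the length $\nu$ of its predecessor. The loops of a block then end before the next-but-one block begins. Hence *only neighbouring blocks interact*.

Define a probability law $\Pi$ on blocks as follows. Draw $\ell$ with probability $q_\ell=e^{-1}/(\ell-1)!$. In each of the $\ell$ cells, and for each species, draw a Poisson number of independent loops with mean 1. Write $\alpha\alpha'$ for the loops of $\alpha$ together with those of $\alpha'=(\ell',\eta')$ shifted by $\ell$. The transfer kernel on $L^2(\Pi)$ is

$$
K(\alpha,\alpha')=\mathbf 1\{\ell'=\nu(\alpha)\}\,\frac{(e^2w)^{\ell'}}{q_{\ell'}}\prod_s(\rho_sz_s)^{N_s(\alpha')}\;\chi(\alpha\alpha')\,e^{-g[I(\alpha\alpha')-I(\alpha)]}. \tag{2}
$$

Here $w$ is a variable conjugate to length, and $N_s$ counts the loops of species $s$. The factor $e^{2\ell'}/q_{\ell'}$ cancels the normalization of $\Pi$.

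Let $o$ be the empty block of length 1, which is an atom of $\Pi$. Let $f(\alpha)=1$ if all loops of $\alpha$ stay to the left of $\ell$, and $f(\alpha)=0$ otherwise. For integer $L$, a configuration inside $(0,L)$ has a block boundary exactly at $L$, because no block starting before $L$ can extend beyond it. Such configurations therefore correspond one to one to block sequences of total length $L$ whose last block has $f=1$. By (1),

$$
\sum_{L\ge0}Z_Lw^L=\sum_{n\ge0}(K^nf)(o),\qquad Z_0=1. \tag{3}
$$

This holds for positive $w,z_s$ and real $g$, and for complex values wherever the sums converge absolutely.

**Determinant and estimator.** With $\alpha_1,\alpha_2,\dots$ drawn independently from $\Pi$, define

$$
D(w,z_\uparrow,z_\downarrow,g)=\sum_{k\ge0}\frac{(-1)^k}{k!}\,\mathbb E\det\big[K(\alpha_i,\alpha_j)\mathbf 1_{i\ne j}\big]_{i,j=1}^k. \tag{4}
$$

To estimate $D$, draw $k\ge0$ with probability $2^{-k-1}$, draw $k$ blocks, and set

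$$
X=\frac{(-1)^k\,2^{k+1}}{k!}\det\big[K(\alpha_i,\alpha_j)\mathbf 1_{i\ne j}\big]_{i,j=1}^k. \tag{5}
$$

The powers of $w$ and $z_s$ factor out of the columns. Each sample is thus a single monomial in $(w,z_\uparrow,z_\downarrow)$ times an explicit function of $g$. The algorithm averages $M$ samples and finds the smallest positive root in $w$ of the resulting polynomial.

## 3. Results

### 3.1. Fermions in 1D: exact equation of state at any coupling, polarization and mass imbalance

**Theorem 1.** *The function $D$ is entire in its four variables. For $z_\uparrow,z_\downarrow>0$ and real $g$, the pressure exists and*

$$
w_*=e^{-P}
$$

*is a simple zero of $D$ in $w$. There is no zero with $|w|<w_*$.*

*Moreover, $P$ extends analytically to $z_\uparrow=z_\downarrow=0$. Its Taylor coefficients there are the infinite-volume limits of those of $L^{-1}\ln Z_L$.*

We first prove two estimates. The first uses the Pauli principle to control attraction.

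**Lemma 1.** *For real $g$, positive fugacities and integer $L$,*

$$
\ln Z_L\le CL\,[1+\ln(1+z_\uparrow+z_\downarrow)]^{3/2},
$$

*where $C$ depends only on $g$ and the masses.*

*Proof.* We may assume $g\neq0$. Cut $(0,L)$ into intervals of width $a$, with $1/a$ an integer, and impose Neumann conditions on each. This enlarges the form domain and so increases $Z_L$. It also decouples the intervals.

On one interval, for any $t>0$,

$$
\sup|u|^2\le(a^{-1}+t^{-1})\|u\|^2+t\|u'\|^2 .
$$

Suppose the interval holds $N\ge1$ particles, with kinetic energy operator $T$. Apply this inequality to each $x_i$ at fixed $y_j$, with $t=1/(4m_\uparrow|g|N)$. As quadratic forms,

$$
|g|\sum_{i,j}\delta(x_i-y_j)\le \tfrac12T+|g|N^2/a+4m_\uparrow g^2N^3 .
$$

One species has at least $N/2$ particles, so antisymmetry gives $T\ge c_0(N-2)_+^3/a^2$, where $c_0$ depends only on the masses. Choose $a$ such that $c_0/(4a^2)>4m_\uparrow g^2$. Then $H\ge T/4-C$ on the interval, for all $N$.

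The partition function of one interval is therefore at most $e^C\prod_s\prod_{j\ge0}(1+z_se^{-cj^2})$. Taking the logarithm and multiplying by $L/a$ proves the lemma. ∎

For $B\ge1$, let $\mathcal P_B$ be the polydisc $|w|,|z_\uparrow|,|z_\downarrow|,|g|\le B$, and put $K_B=\sup_{\mathcal P_B}|K|$.

**Lemma 2.** *$K_B\in L^p(\Pi\otimes\Pi)$ for every finite $p\geq1$.*

*Proof.* Let $m=\min_sm_s$. By the reflection principle, a loop has width greater than $t$ with probability at most $2e^{-mt^2/2}$. A block of length $\ell$ contains $2\ell$ loops on average, so

$$
\Pr(\nu(\alpha)=j\mid\ell)\le4\ell\,e^{-m(j-1)^2/2}. \tag{6}
$$

With $B_1=\max(1,B\rho_\uparrow,B\rho_\downarrow)$, equation (2) gives

$$
K_B\le\mathbf 1\{\ell'=\nu(\alpha)\}\,\frac{(e^2B)^{\ell'}}{q_{\ell'}}\,Y,\qquad Y=\chi(\alpha\alpha')\,B_1^{|\alpha\alpha'|}\,e^{BI(\alpha\alpha')},
$$

where $|\alpha\alpha'|$ is the number of loops.

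Fix $\ell$ and $\ell'$, and consider the event $\nu(\alpha)=\ell'$, $\nu(\alpha')=\ell''$. On it, all loops of $\alpha\alpha'$ lie in $(0,\ell+\ell'+\ell'')$. By (1), the expectation of $Y^{2p}$ on this event is at most $Z_{\ell+\ell'+\ell''}$, evaluated at $\rho_sz_s=B_1^{2p}$ and $g=-2pB$. Lemma 1 bounds this by $e^{C(\ell+\ell'+\ell'')}$.

The Cauchy–Schwarz inequality and (6) now give

$$
\|K_B\|_p^p\le C\sum_{\ell,\ell',\ell''\ge1}q_\ell\,q_{\ell'}^{1-p}\,e^{C(\ell+\ell'+\ell'')}\,e^{-m[(\ell'-1)^2+(\ell''-1)^2]/4}.
$$

The sum converges, since $q_\ell$ decays faster than any exponential and $1/q_{\ell'}$ grows only factorially. ∎

We use two classical results.

- **Hilbert–Carleman** [18]. For a square-integrable kernel, the series (4) equals $\prod_j(1-\kappa_j)e^{\kappa_j}$, where the $\kappa_j$ are the eigenvalues of $K$ counted with algebraic multiplicity. Both $D$ and $D\,(1-K)^{-1}$ depend analytically on $K$ in Hilbert–Schmidt norm.
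- **Jentzsch** [19]. If such a kernel is strictly positive almost everywhere, its spectral radius is a positive, algebraically simple eigenvalue. It exceeds all other eigenvalues in modulus and has strictly positive left and right eigenfunctions.

*Proof of Theorem 1.* By Lemma 2, $K$ is an entire function with values in the Hilbert–Schmidt operators. Hence $D$ is entire.

*Positivity.* Take $w,z_s>0$ and $g$ real. Let $S$ be the set of $\alpha'$ for which $K(\cdot,\alpha')$ does not vanish almost everywhere. Restricting $K$ to $S$ changes neither $D$ nor (3). We claim that $K^5(\alpha,\alpha')>0$ on $S\times S$.

From any $\alpha\in S$ one can step to the empty block of length $\nu(\alpha)$, and from there to $o$. So $K^2(\alpha,o)>0$.

Next we show that $K^3(o,\alpha')>0$ for $\alpha'\in S$. If $\ell'=1$, this follows from $K(o,\alpha')>0$ and $K(o,o)>0$. If $\ell'\ge2$, take any $\alpha$ with $K(\alpha,\alpha')>0$ and delete all its loops except the one reaching farthest to the right. The kernel remains positive. Since the loops form a Poisson process, one-loop blocks $\alpha_2$ with $K(\alpha_2,\alpha')>0$ have positive probability.

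For each such $\alpha_2$, consider unit blocks $\alpha_1$ holding one loop of the *other* species, with $\nu(\alpha_1)$ equal to the length of $\alpha_2$. These have positive probability and satisfy $K(o,\alpha_1)K(\alpha_1,\alpha_2)>0$. Thus $K^3(o,\alpha')>0$, and the claim follows by passing through the atom $o$.

*The zero.* Apply Jentzsch's theorem to $K^5$ on $S$. It follows that the spectral radius $\kappa(w)$ of $K$ is a simple, strictly dominant eigenvalue, and that $(K^nf)(o)\sim c\,\kappa(w)^n$ with $c>0$. Being simple, $\kappa(w)$ is analytic in $w$.

Since $\ell'\ge1$, we have $\kappa(tw)\ge t\kappa(w)$ for $t\ge1$. So there is exactly one $w_*>0$ with $\kappa(w_*)=1$, and $\kappa'(w_*)\ge1/w_*$. By the product formula, $w_*$ is a simple zero of $D$.

The modulus of the kernel at complex $w$ and $z_s$ equals the kernel at $|w|$ and $|z_s|$. Hence $D\ne0$ for $|w|<w_*$, and this remains true if the fugacities are given arbitrary phases.

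By (3), $w_*$ is the radius of convergence of $\sum_LZ_Lw^L$. By (1), $Z_L$ increases with $L$ and $Z_{L+L'}\ge Z_LZ_{L'}$. The limit $P$ therefore exists and equals $-\ln w_*$.

*Small fugacity.* At $z_\uparrow=z_\downarrow=0$, only the block $o$ occurs in closed cycles of $K$. Then $D=(1-w)e^w$, and (3) equals $1/(1-w)$.

For small complex fugacities, $D$ consequently has exactly one zero $w(z)$ in $|w|\le2$, and it is simple. Taking the residue in (3) gives

$$
Z_L=A(z)\,w(z)^{-L}+O(2^{-L}),
$$

with $A(z)$ and $w(z)$ close to 1. So $L^{-1}\ln Z_L\to-\ln w(z)$ uniformly near the origin, and the Taylor coefficients converge. ∎

### 3.2. Fermions in 1D: variance of the estimator

The estimator (5) takes both signs. It contains no volume, lattice spacing or number of time slices with which cancellations could worsen, but we must still show that its variance is finite.

**Theorem 2.** *Let $A_B=\|K_B\|_{L^8(\Pi\otimes\Pi)}$. Then $\mathbb EX=D$, and*

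$$
\mathbb E\sup_{\mathcal P_B}|X|^2\le V_B:=2\exp(2eA_B^2).
$$

*Proof.* Put $u(\alpha')=\|K_B(\cdot,\alpha')\|_{L^8(\Pi)}$, so that $\|u\|_8=A_B$. Let $K_0(\alpha,\alpha')=K_B(\alpha,\alpha')/u(\alpha')$, with $K_0=0$ where $u=0$.

Pull the factors $u(\alpha_j)$ out of the columns of the determinant and apply Hadamard's inequality to the rows. Any matrix with zero diagonal and entries bounded by $K_B(\alpha_i,\alpha_j)$ then has determinant at most $\mathcal H_k$ in modulus, where

$$
\mathcal H_k^2=\prod_{i=1}^k\sum_{j\ne i}G(\alpha_i,\alpha_j)=\sum_F\prod_{i=1}^kG(\alpha_i,\alpha_{F(i)}),\qquad G(\alpha,\alpha')=u(\alpha)^2K_0(\alpha,\alpha')^2 .
$$

The last sum runs over the maps $F$ of $\{1,\dots,k\}$ into itself without fixed points. There are at most $k^k$ of them.

For almost every $\alpha'$, the Cauchy–Schwarz inequality gives

$$
\int G(\alpha,\alpha')^2\,\Pi(d\alpha)\le\|u\|_8^4\,\|K_0(\cdot,\alpha')\|_8^4\le A_B^4 .
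$$

In particular $\int G(\alpha,\alpha')\,\Pi(d\alpha)\le A_B^2$ and $\|G\|_{\rm HS}\le A_B^2$.

For a given $F$, integrate out, one at a time, the variables whose index has no remaining preimage. Each costs at most $A_B^2$. What is left is a union of disjoint cycles. A cycle of length $j\ge2$ contributes $\mathrm{Tr}\,G^j\le\|G\|_{\rm HS}^j\le A_B^{2j}$. Therefore

$$
\mathbb E\,\mathcal H_k^2\le k^kA_B^{2k}. \tag{7}
$$

On $\mathcal P_B$ we have $|X|\le X^*:=2^{k+1}\mathcal H_k/k!$. Using $k^k\le e^kk!$,

$$
\mathbb E(X^*)^2\le\sum_{k\ge0}\frac{2^{k+1}k^kA_B^{2k}}{(k!)^2}\le2\exp(2eA_B^2).
$$

Since $X$ is integrable, averaging first over the blocks and then over $k$ gives (4). ∎

### 3.3. Fermions in 1D: contact interactions without a time-step extrapolation

A uniform grid in imaginary time would need a number of slices growing as a power of $1/\varepsilon$. We avoid this by refining only where two contacts may be happening at once. Costs are counted in real arithmetic operations, elementary functions, and uniform or Gaussian random draws.

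Let $\omega_1,\dots,\omega_N$ be the loops of one sample before their integer shifts, so that their starting points are independent and uniform on $[0,1)$. Set $\omega_0\equiv0$. A *channel* is a triple $(i,j,v)$ with $0\le i<j\le N$ and $v\in\mathbb Z$. Its contact time is

$$
J_{ijv}=\int_0^1\delta\big(\omega_j(\tau)-\omega_i(\tau)-v\big)\,d\tau .
$$

Almost surely, $\omega_j-\omega_i$ reaches $v$ exactly when $J_{ijv}>0$. The channels with $i=0$ thus give the integer parts of all minima and maxima, and hence all shifts and all values of $\nu$. The other channels give $\chi$ and $I$. So the contact times determine $X$.

**Lemma 3.** *For $0<\epsilon_0<1/2$, one can generate numbers $\tilde J_{ijv}$ at an expected cost polynomial in $N$ and $\ln(1/\epsilon_0)$. They can be coupled to the loops so that, with probability at least $1-\epsilon_0$, the same channels are nonzero for $J$ and $\tilde J$, and $\sum|J-\tilde J|\le\epsilon_0$.*

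*Proof.* Consider a Brownian bridge of duration $t$ and variance rate $\sigma^2$ running from $a$ to $a'$. Its local time $J$ at zero satisfies [20]

$$
\Pr(J>y)=\exp\!\left[-\frac{(|a|+|a'|+\sigma^2y)^2-(a-a')^2}{2\sigma^2t}\right],\qquad y\ge0. \tag{8}
$$

This law can be sampled by inversion. Its right-hand side is at most $e^{-\sigma^2y^2/2t}$, so $\mathbb EJ\le C\sqrt t$ for all endpoints.

*Procedure.* Put $h_*=\lceil C_2\ln(2N/\epsilon_0)\rceil$ and $\theta_h=C_1(h_*2^{-h})^{1/2}$, with large constants $C_1$ and $C_2$. Call a channel *active* on a dyadic time interval of length $2^{-h}$ if $|\omega_j-\omega_i-v|\le\theta_h$ at its left endpoint.

Start from $[0,1]$. Whenever an interval with $h<h_*$ has at least two active channels, bisect it and sample all loops at the midpoint. On each final interval with exactly one active channel, draw that channel's contribution from (8). Set all other contributions to zero, and sum over the final intervals to obtain $\tilde J$.

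Each decision uses only values already sampled. Given those values, the paths on the final intervals are independent Brownian bridges. We may therefore identify the drawn contributions with the true ones, and then $\tilde J\le J$.

*Cost.* At any fixed time, the $N$ positions modulo 1 are independent and uniform. The differences belonging to two distinct pairs are then also independent and uniform modulo 1.

It follows that two channels are active with probability at most $(N+1)^4\theta_h^2$. (For $\theta_h\ge1/2$ this bound is trivial, and otherwise each pair has at most one active channel.) The expected number of such intervals at level $h$ is at most

$$
2^h(N+1)^4\theta_h^2=C_1^2(N+1)^4h_* . \tag{9}
$$

Summing over levels, $O(N^4h_*^2)$ intervals are visited on average, each at cost $O(N^2)$.

*Accuracy.* Let $\mathcal G$ be the event that, on every dyadic interval of level $h\le h_*$, every difference $\omega_j-\omega_i$ stays within $\theta_h$ of its initial value. Gaussian tail bounds give

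$$
\Pr(\mathcal G^c)\le CN^2\,2^{h_*}e^{-cC_1^2h_*}\le\epsilon_0/3 .
$$

On $\mathcal G$, inactive channels contribute nothing. The only loss then comes from intervals of level $h_*$ with two or more active channels. For large $C_2$ we have $\theta_{h_*}<1/2$, so each such interval has at most $(N+1)^2$ active channels. Conditioning on the positions at all grid points of level $h_*$ and using (8) and (9),

$$
\mathbb E\Big[\mathbf 1_{\mathcal G}\sum(J-\tilde J)\Big]\le CN^6h_*\,2^{-h_*/2}.
$$

Set $y=c\,\epsilon_0/N^2$. For large $C_2$, Markov's inequality shows that the loss on $\mathcal G$ exceeds $y$ with probability at most $\epsilon_0/3$.

If the loss is at most $y$, a channel can have $\tilde J=0<J$ only when $0<J\le y$. Apply (8) with $t=1$ and $a=a'=\omega_j(0)-\omega_i(0)-v$. The resulting bound is Gaussian in $v$, and summing over all channels gives probability at most $CN^2y$. This is at most $\epsilon_0/3$ for small $c$. ∎

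### 3.4. Fermions in 1D: cost of the equation of state

Let $\tilde D$ be the average of $M$ independent samples of (5), each evaluated by Lemma 3 with $\epsilon_0=M^{-2}$. Put $\Delta=\sup_{\mathcal P_B}|\tilde D-D|$.

**Lemma 4.** *For $t\ge1$,*

$$
\Pr(\Delta>tM^{-1/2})\le C\,(t^{-2}+M^{-1}).
$$

*Proof.* Let $D_M$ be the average of the exact samples. By Theorem 2, $\mathbb E|D_M-D|^2\le V_{2B}/M$ at every point of $\mathcal P_{2B}$. Cauchy's formula in four variables then gives

$$
\mathbb E\sup_{\mathcal P_B}|D_M-D|^2\le2^8V_{2B}/M .
$$

With probability at least $1-1/M$, Lemma 3 succeeds for all samples. Each matrix entry is then correct up to a relative error $\epsilon_1=e^{B\epsilon_0}-1$, and we may assume $\epsilon_1\le1$. Expanding the determinant row by row, a sample changes by at most

$$
[(1+\epsilon_1)^k-1]\,X^*\le\epsilon_12^kX^* .
$$

By (7), $\mathbb E[2^kX^*]<\infty$. Since $\epsilon_1=O(M^{-2})$, Markov's inequality applied to both errors proves the lemma. ∎

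**Theorem 3.** *Fix the masses, an integer $j\ge0$, and a compact set $\mathcal K$ of parameters with $z_\uparrow,z_\downarrow>0$ and $g$ real. There is a constant $C$ with the following property. For $0<\varepsilon<1/2$, take $M=\lceil C\varepsilon^{-2}\rceil$, and let $\tilde w$ be the smallest positive root of $\tilde D$.*

*With probability at least $9/10$, the function $-\ln\tilde w$ and its derivatives up to order $j$ agree with those of $P$ to within $\varepsilon$, everywhere on $\mathcal K$.*

*The expected cost is $O(\varepsilon^{-2}\,\mathrm{polylog}(1/\varepsilon))$ for each value of $g$. Each further pair of fugacities costs only $\mathrm{polylog}(1/\varepsilon)$.*

*Proof.* By Theorem 1 and the implicit function theorem, $w_*$ extends holomorphically to a complex neighbourhood $U$ of $\mathcal K$. By compactness, after shrinking $U$ there are $\varrho,c>0$ such that:

- $|D|\ge c|w-w_*|$ for $|w-w_*|\le\varrho$ and parameters in $U$;
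- $D\ge c$ for $0\le w\le w_*-\varrho$ and parameters in $\mathcal K$.

Choose $B$ so that $\mathcal P_B$ contains all these points. If $\Delta$ is small enough, Rouché's theorem gives exactly one zero of $\tilde D$ within distance $\varrho$ of $w_*$. This zero is holomorphic on $U$ and lies within $\Delta/c$ of $w_*$.

On $\mathcal K$ it is real, because $\tilde D$ has real coefficients, and by the second property it is the smallest positive root. Cauchy's estimates bound the errors in the derivatives by $C\Delta$. Lemma 4 now gives the accuracy statement.

In one sample, $k$, the total block length and the number of loops all have exponential tails. By Lemma 3, a sample therefore has expected cost $\mathrm{polylog}\,M$. The same tails show that the degree of $\tilde D$ in $(w,z_\uparrow,z_\downarrow)$ has moments of size $\mathrm{polylog}\,M$.

Once the coefficients of $\tilde D$ and its $g$-derivatives are accumulated, Sturm sequences and bisection locate $\tilde w$ to accuracy $1/M$ at polylogarithmic expected cost. Derivatives follow by implicit differentiation. ∎

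Taking the median of independent runs reduces the failure probability exponentially. Strong repulsion needs no special treatment, because no fermion determinant is ever inverted.

### 3.5. Particle projection and virial coefficients of arbitrary order

Fix a real $g$ and set $z_s=\zeta_sz$, with $\zeta_s>0$ specifying the polarization. Define the virial coefficients by

$$
P(z)=p_1\sum_{n\ge1}b_nz^n,\qquad p_1=\rho_\uparrow\zeta_\uparrow+\rho_\downarrow\zeta_\downarrow,
$$

so that $b_1=1$. Let $R$ be the radius of convergence. Since $\limsup_n|b_n|^{1/n}=1/R$, the natural scale of $b_n$ is $R^{-n}$.

As in [1, 4], we extract $b_n$ by Fourier projection on a circle $|z|=r$. We apply the projection to a root of $\tilde D$ rather than to the density of a finite system, so zeros of $Z_L$ place no restriction on $r$.

**Theorem 4.** *We have $0<R<\infty$. For every $r\in(0,R)$ outside a discrete set, there is a constant $C$ with the following property. For all sufficiently large $M$ and any $n_{\max}$, one set of $M$ samples gives estimates $\tilde b_n$ that, with probability at least $9/10$, satisfy*

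$$
|\tilde b_n-b_n|\le C\,r^{-n}M^{-1/2}\qquad\text{for all }n\le n_{\max}.
$$

*Consequently, for every $\gamma>0$, the coefficient $b_n$ can be computed to accuracy $\varepsilon R^{-n}$ at expected cost $O(e^{\gamma n}\varepsilon^{-2}\,\mathrm{polylog}(1/\varepsilon))$.*

*Proof.* Theorem 1 gives $R>0$. Put $w(z)=e^{-P(z)}$. By the identity theorem, $D(w(z),z)=0$ throughout $|z|<R$.

Suppose $R=\infty$. The zero-free region found in the proof of Theorem 1, together with Lemma 1, would give

$$
\mathrm{Re}\,P(z)\le P(|z|)=O(\ln^{3/2}|z|).
$$

The Borel–Carathéodory inequality would then force $P$ to be constant, contradicting $b_1=1$. So $R<\infty$.

The function $\partial_wD(w(z),z)$ is holomorphic for $|z|<R$ and equals $-e$ at $z=0$. Its zeros are therefore isolated. Choose a circle $|z|=r$ that avoids them, and a segment from the origin to that circle that also avoids them. Call the union $\Gamma$.

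Along the compact set $\Gamma$, the zero $w(z)$ is simple and stays away from $0$. As in Theorem 3, for small $\Delta$ there is a unique nearby zero $\tilde w(z)$ of $\tilde D$. It is simple and satisfies

$$
|\ln(\tilde w(z)/w(z))|\le C\Delta .
$$

For large $M$ it can be followed from $w=1$ at $z=0$ by Newton's method, using steps along $\Gamma$ of length $O(1/\ln^2M)$. Indeed, $\partial_w\tilde D$ is bounded away from zero near this root, and the derivatives of $\tilde D$ are bounded. Continuing the logarithm along the same path gives $\tilde P=-\ln\tilde w$ with $|\tilde P-P|\le C\Delta$ on $\Gamma$.

Take $N_F=n_{\max}+\lceil\ln^2M\rceil$ Fourier points $\phi_j=2\pi j/N_F$, and set

$$
\tilde b_n=\frac1{p_1r^nN_F}\sum_{j=0}^{N_F-1}e^{-in\phi_j}\,\tilde P(re^{i\phi_j}).
$$

Replacing $\tilde P$ by $P$ changes this by at most $C\Delta r^{-n}$. With $P$ in place of $\tilde P$, the sum equals

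$$
b_n+\sum_{j\ge1}b_{n+jN_F}\,r^{jN_F}.
$$

For any fixed $r_1\in(r,R)$, the last sum is at most $Cr^{-n}(r/r_1)^{N_F}\le Cr^{-n}M^{-1/2}$. Lemma 4 gives the stated bound.

The expected cost of one coefficient is $(M+n)\,\mathrm{polylog}\,M$. For the last claim, choose $r$ with $(R/r)^2\le e^{\gamma/2}$ and take $M=\lceil C\varepsilon^{-2}(R/r)^{2n}\rceil$. ∎

## 4. Conclusions

The finite-temperature problems treated numerically in [1], namely repulsion, polarization and virial coefficients, are all governed by one entire function, and the same holds for unequal masses. Its smallest zero gives the exact pressure of the continuum gas in infinite volume. One set of samples yields the equation of state for both signs of the coupling, and virial coefficients of arbitrary order, with proven errors. No extrapolation in volume, lattice spacing or time step is needed.

The results have limits. The rates in $\varepsilon$ are independent of the physical parameters, but the prefactors are not, and our bounds on them grow very quickly with coupling and degeneracy. No simulations were performed, so we make no claim about practical running times. The zero-temperature energies of [1] are not covered. The method replaces CL rather than justifying it, and because it relies on the ordering of particles on a line, it does not address the sign problem in higher dimensions.

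## References

[1] J. E. Drut, *Advances in non-relativistic matter via complex Langevin approaches*, arXiv:1710.10176.

[2] A. C. Loheac and J. E. Drut, Phys. Rev. D **95**, 094502 (2017); A. C. Loheac, J. Braun and J. E. Drut, arXiv:1804.10257.

[3] L. Rammelmüller, W. J. Porter, J. E. Drut and J. Braun, Phys. Rev. D **96**, 094506 (2017).

[4] C. R. Shill and J. E. Drut, arXiv:1808.07836.

[5] Y. Hou, A. J. Czejdo, J. DeChant, C. R. Shill and J. E. Drut, arXiv:1907.10120; Y. Hou and J. E. Drut, arXiv:1908.00174.

[6] H. Singh and S. Chandrasekharan, arXiv:1812.05080.

[7] H. Tajima, arXiv:2612.03874.

[8] M. Takahashi, *Thermodynamics of One-Dimensional Solvable Models* (Cambridge University Press, 1999); O. I. Pâţu and A. Klümper, arXiv:1512.07485.

[9] T. Kuwahara and K. Saito, arXiv:1807.08424; H. Fawzi, O. Fawzi and S. O. Scalet, arXiv:2209.14989; S. O. Scalet, arXiv:2402.19030.

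[10] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, Les Houches 1970 (Gordon and Breach, 1971).

[11] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959); D. M. Ceperley, J. Stat. Phys. **63**, 1237 (1991).

[12] Yu. M. Suhov, Theor. Math. Phys. **10**, 75 (1972); Commun. Math. Phys. **62**, 119 (1978).

[13] D. Ruelle, Invent. Math. **34**, 231 (1976); O. Jenkinson and M. Pollicott, Ergod. Theory Dyn. Syst. **21**, 1429 (2001).

[14] C.-H. Rhee and P. W. Glynn, Oper. Res. **63**, 1026 (2015).

[15] M. Pollock, A. M. Johansen and G. O. Roberts, arXiv:1302.6964; J. Blanchet and K. R. A. Murthy, arXiv:1405.6469.

[16] Y. Yan and D. Blume, Phys. Rev. A **91**, 043607 (2015).

[17] S. Albeverio and Z.-M. Ma, J. Funct. Anal. **99**, 332 (1991).

[18] F. Smithies, Duke Math. J. **8**, 107 (1941); B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), ch. 9.

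[19] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Theorem V.6.6.

[20] J. Pitman, *The distribution of local times of a Brownian bridge*, Séminaire de Probabilités XXXIII (Springer, 1999), p. 388.
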